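\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbf C}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimC}{\dim_{\mathrm C}}

\begin{document}

\title[The conformal dimension of H\"older boundaries]{The conformal dimension of the boundary of a H\"older domain is at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A simply connected planar domain is called H\"older if its Riemann map is H\"older continuous, and the notion extends to all domains through the quasihyperbolic metric. The boundary of such a domain can have Hausdorff dimension arbitrarily close to $2$. We prove that its conformal dimension is at most $1$, and hence equal to $1$ in the simply connected case. This was previously known for the smaller class of John domains. It follows that every connected Julia set of a Collet--Eckmann polynomial has conformal dimension $1$, and so does the Julia set of almost every real quadratic polynomial in the Mandelbrot set. The hypothesis is optimal: if the quasihyperbolic growth bound is relaxed by any factor tending to infinity, the conformal dimension can be $2$.
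\end{abstract}

\maketitle

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.5\baselineskip plus 1pt minus 1pt}

\section{Introduction}

Let $\Omega \subset \BC$ be a domain with non-empty compact boundary. Write $\delta(z)$ for the distance from $z$ to $\partial\Omega$, and $k_\Omega$ for the \emph{quasihyperbolic metric}, which is the path metric on $\Omega$ with length element $|dz|/\delta(z)$. One calls $\Omega$ a \emph{H\"older domain} if there are $z_0 \in \Omega$ and $A, B \ge 1$ such that
\begin{equation}\label{eq:holder}
    k_\Omega(z_0, z) \le A \log \frac{1}{\delta(z)} + B \qquad \text{for all } z \in \Omega \text{ with } \delta(z) \le 1.
\end{equation}
We allow $\Omega$ to be unbounded, and in that case we regard it also as a domain on the sphere containing $\infty$. For a bounded simply connected domain, \eqref{eq:holder} is equivalent to H\"older continuity of the Riemann map from the unit disk \cite{BP82}. Quasidisks and John domains are H\"older, but many natural fractal domains are H\"older without being John. Examples come from non-uniformly hyperbolic polynomials \cite{GS98} and from the Schramm--Loewner evolution \cite{RS05}. The boundary of a H\"older domain has Hausdorff dimension less than $2$ (see \cite{JM95,KR97}), and snowflake curves show that this dimension can be as close to $2$ as one likes.

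A homeomorphism $f \colon (X, d) \to (X', d')$ of metric spaces is \emph{quasisymmetric} \cite{TV80} if, for some homeomorphism $\psi$ of $[0, \infty)$ and all distinct $a, b, c \in X$,
\begin{equation*}
    \frac{d'(f(a), f(b))}{d'(f(a), f(c))} \le \psi\!\left(\frac{d(a, b)}{d(a, c)}\right).
\end{equation*}
The \emph{conformal dimension} $\dimC X$, which goes back to Pansu \cite{Pan89}, is the infimum of the Hausdorff dimensions $\dimH f(X)$ over all such maps. It is at least $1$ if $X$ contains a non-degenerate continuum, and it never lies strictly between $0$ and $1$ \cite{Kov06}. See \cite{MT10} for an account of the theory.

Several classes of fractals are known to have conformal dimension $1$. Bishop and Tyson \cite{BT01} proved this for the antenna set, and Carrasco Piaggio \cite{Car14} gave a general criterion in terms of uniformly well-spread local cut points. The closest result to ours is that of Kinneberg \cite{Kin17}, who proved that uniformly perfect boundaries of planar John domains have conformal dimension $0$ or $1$. The basin of infinity of a polynomial is a John domain exactly when the polynomial is semi-hyperbolic \cite{CJY94}, so this covers Julia sets which contain no recurrent critical point and no parabolic point. The results of \cite{Car14,Kin17} require uniform control at every location and every scale. Without it the answer can change. The graph of Brownian motion is an arc, yet its conformal dimension is $3/2$ \cite{BHL25}. On the other hand, Miller and Tian showed that the conformal dimensions of the Brownian sphere \cite{MT26a} and of the Brownian tree \cite{MT26b} equal their topological dimensions.

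The H\"older condition controls the geometry only on average over scales. As far as we know, the conformal dimension of the boundary has remained undetermined in this class, even for Jordan domains. Our main result settles the question.

\begin{theorem}\label{thm:main}
    If $\Omega$ is a H\"older domain, then $\dimC \partial\Omega \le 1$. Equality holds whenever $\partial\Omega$ contains a non-degenerate continuum, and in particular whenever $\Omega$ is a bounded simply connected domain.
\end{theorem}

A polynomial $f$ of degree at least $2$ is \emph{Collet--Eckmann} if it has no parabolic cycle and $|(f^n)'(f(c))|$ grows exponentially for each critical point $c$ in the Julia set whose forward orbit contains no other critical point.

\begin{corollary}\label{cor:julia}
    The Julia set of a Collet--Eckmann polynomial has conformal dimension at most $1$, with equality if it is connected. In particular, the Julia set of $z^2 + c$ has conformal dimension $1$ for Lebesgue almost every $c \in [-2, 1/4]$, and for almost every $c$ in the boundary of the Mandelbrot set with respect to harmonic measure.
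\end{corollary}

In both families the critical point of a typical non-hyperbolic parameter is recurrent \cite{AM05,Smi00}, so these Julia sets lie outside the scope of the results for John domains.

We deduce Theorem~\ref{thm:main} from a bound which holds for every compact set $X \subset \BC$. Let $\delta(z) = \dist(z, X)$, and define the quasihyperbolic length of a path in $\BC \setminus X$ to be $\int |dz|/\delta(z)$. Call $x \in X$ \emph{$A$-accessible} if there is $z_0 \notin X$ such that, for arbitrarily small $r > 0$, some path of quasihyperbolic length at most $A\log(1/r)$ joins $z_0$ to a point within distance $r$ of $x$. Let $X_A$ be the set of $A$-accessible points.

\begin{theorem}\label{thm:general}
    For every non-empty compact $X \subset \BC$ and every $A \ge 1$,
    \begin{equation*}
        \dimC X \le \max\{1, \dimH(X \setminus X_A)\}.
    \end{equation*}
\end{theorem}

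The growth rate in \eqref{eq:holder} is the exact threshold for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
    Let $\omega \colon (0, 1] \to [1, \infty)$ satisfy $\omega(t) \to \infty$ as $t \to 0$. There is a domain $\Omega$ with compact connected boundary such that $\dimC \partial\Omega = 2$ and, for some $z_0 \in \Omega$ and $B \ge 1$,
    \begin{equation*}
        k_\Omega(z_0, z) \le \omega(\delta(z)) \log\frac1{\delta(z)} + B \qquad \text{for all } z \in \Omega \text{ with } \delta(z) \le 1.
    \end{equation*}
\end{theorem}

The results of \cite{Car14,Kin17} are proved for the Ahlfors regular conformal dimension, and in that form they do not extend to H\"older domains. For instance, remove from $(0,1)^2$ the slits $\{2^{-j}(1 + i/j)\} \times (0, 2^{-j}]$ with $0 \le i < j$. What remains is a H\"older domain whose boundary has a weak tangent containing a square. The Assouad and Ahlfors regular versions of the conformal dimension of this boundary are therefore at least $2$ \cite[Proposition~6.1.7]{MT10}.

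Our starting point is the method of Miller and Tian \cite{MT26b}, which builds on the weighted hyperbolic fillings of Carrasco Piaggio \cite{Car13}; see \cite{QW26} for another recent application. With a small ratio $\alpha$ between successive scales, they give relative size of order $\alpha$ to the balls along a thin ``skeleton'' which every crossing of an annulus must traverse, and a far smaller relative size to all other balls. They then bound the products of these sizes across scales, so that no uniformity is needed.

Two new ingredients are required here. First, the boundary of a domain has no evident skeleton. We make one by taking many concentric circles and short-circuiting each of them through the large components of the complement (Lemma~\ref{lem:cut}). Second, the channels of a H\"older domain may have very narrow necks, across which a chain of balls can jump. We therefore ask the weight to be admissible only for chains which are much finer than the scale on which it is defined, and we show that this weaker property still produces a quasisymmetric metric (Proposition~\ref{prop:metric}). A neck narrow enough to matter then costs so much quasihyperbolic length that it can be met at only a small proportion of scales. This way of counting scales comes from the work on mean porosity in \cite{JM95,KR97}.

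\section{Background}

\subsection{Notation}

We write $B(x, r)$ for the closed ball with center $x$ and radius $r$. Throughout Sections 2--4, $K \ge 8$ is an integer and
\begin{equation*}
    r_n := K^{-n}, \qquad n \ge 0.
\end{equation*}
The \emph{squares of level $n$} are the half-open squares of the grid $r_n\BZ^2$. Each of them has $K^2$ \emph{children} of level $n + 1$.

\subsection{H\"older domains}

The following fact is standard. We include its short proof.

\begin{lemma}\label{lem:holder}
    If $\Omega$ satisfies \eqref{eq:holder}, then every point of $X = \partial\Omega$ is $(A + 1)$-accessible.
\end{lemma}

\begin{proof}
    Let $x \in X$ and $r \in (0, 1)$, and pick $z \in \Omega$ with $|z - x| \le r/2$. Let $\gamma$ be a path from $z_0$ to $z$ of quasihyperbolic length at most $k_\Omega(z_0, z) + 1$, parameterized by quasihyperbolic length. Then $s \le k_\Omega(z_0, \gamma(s)) + 1$ for all $s$.

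    If $\delta(\gamma(s)) > 1$, then $\delta(\gamma(s')) = 1$ for some $s' > s$, and \eqref{eq:holder} gives $s < s' \le B + 1$. So for $s \ge B + 1$ we may apply \eqref{eq:holder} at $\gamma(s)$, and we get $\delta(\gamma(s)) \le e^{(B + 1 - s)/A}$. The Euclidean speed of $\gamma$ is $\delta(\gamma(s))$, so the part of $\gamma$ after time $s$ has Euclidean length at most $A e^{(B + 1 - s)/A}$. Hence $\gamma$ reaches $B(x, r)$ no later than time $A\log(2A/r) + B + 1$. For small $r$ this is at most $(A + 1)\log(1/r)$.
\end{proof}

\subsection{Admissible weights}

Let $(X, d)$ be a metric space of diameter at most $1$, and fix an integer $J \ge 0$, which we call the \emph{lag}.

\begin{definition}\label{def:admissible}
    Let $n \ge 0$. A pair $(a, b)$ of points of $X$ is an \emph{$n$-step} if there is a finite sequence in $X$ from $a$ to $b$ which has diameter at most $r_n$ and whose consecutive points are at distance at most $r_{n + J}$. An \emph{$n$-chain} is a sequence $z_0, \ldots, z_N$, $N \ge 0$, in which each $(z_{i - 1}, z_i)$ is an $n$-step.

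    A sequence of functions $\sigma_n \colon X \to [0, 1/4]$, $n \ge 1$, is an \emph{admissible weight with lag $J$} if
    \begin{equation}\label{eq:admissible}
        \sum_{i = 1}^N \sigma_n(z_i) \ge 1 \quad \text{for all } n \ge 1 \text{ and all $n$-chains with } d(z_0, z_N) \ge r_{n - 1}/4.
    \end{equation}
    We write $\sigma_n^*(x) := \sup\{\sigma_n(y) : d(x, y) \le 3r_n\}$.
\end{definition}

For $J = 0$ the next statement is, up to the values of the constants, \cite[Lemma~2.3]{MT26b}, which derives from \cite{Car13}. We need large $J$, so we give a complete proof. The coarsening of chains in Step 2 follows \cite{Car13}.

\begin{proposition}\label{prop:metric}
    Let $(\sigma_n)$ be an admissible weight with lag $J$, and let $\eta \in (0, 1/4]$. There are a metric $D$ on $X$ and a constant $C$ such that $\mathrm{id} \colon (X, d) \to (X, D)$ is quasisymmetric and
    \begin{equation}\label{eq:metric}
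        D(x, y) \le C\prod_{j = 1}^n \bigl(\eta + \sigma_j^*(x)\bigr) \qquad \text{whenever } n \ge 0 \text{ and } d(x, y) \le r_n.
    \end{equation}
\end{proposition}

\begin{proof}
    \emph{Step 1: sizes.} Let $\varphi(t) := \min\{1, \max\{0, 3 - t\}\}$, and set
    \begin{equation*}
        \tau_j(x) := \eta + \sup_{y \in X} \sigma_j(y)\,\varphi\bigl(d(x, y)/r_j\bigr), \qquad \pi_n(x) := \prod_{j = 1}^n \tau_j(x), \qquad \pi_0 := 1.
    \end{equation*}
    Then $\eta \le \tau_j \le 1/2$ and $\tau_j \le \eta + \sigma_j^*$. Also $\tau_j(x) \ge \sigma_j(y)$ whenever $d(x, y) \le 2r_j$. The function $\log\tau_j$ is $(\eta r_j)^{-1}$-Lipschitz, and $\sum_{j \le n} r_j^{-1} \le 2r_n^{-1}$. Hence, with $C_0 := e^{4/\eta}$,
    \begin{equation}\label{eq:harnack}
        \pi_n(y) \le C_0\,\pi_n(x) \qquad \text{whenever } d(x, y) \le 2r_n.
    \end{equation}
    Put $\lambda_n(x) := \inf\{\pi_n(y) : d(x, y) \le 2r_n\}$, so that $C_0^{-1}\pi_n \le \lambda_n \le \pi_n$. Define the \emph{cost} of an $n$-chain $z_0, \ldots, z_N$ to be $\sum_{i = 1}^N \lambda_n(z_i)$. Let $\Delta_n(a, b) \in [0, \infty]$ be the infimal cost of an $n$-chain from $a$ to $b$.

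    \emph{Step 2: coarsening.} Consider an $(n + 1)$-chain $z_0, \ldots, z_N$ with $d(z_0, z_i) < r_n/4$ for all $i < N$. The sequences which witness its steps lie in $B(z_0, r_n/4 + r_{n + 1}) \subset B(z_0, 3r_n/8)$. Concatenating them shows that $(z_0, z_N)$ is an $n$-step.

    Call the chain a \emph{crossing} if in addition $d(z_0, z_N) \ge r_n/4$. A point $y$ with $d(y, z_i) \le 2r_{n + 1}$ lies within $r_n$ of both $z_0$ and $z_N$, so
    \begin{equation*}
        \pi_{n + 1}(y) = \tau_{n + 1}(y)\pi_n(y) \ge \sigma_{n + 1}(z_i)\max\{\lambda_n(z_0), \lambda_n(z_N)\}.
    \end{equation*}
    Taking the infimum over $y$, summing over $i$ and using \eqref{eq:admissible}, we see that
    \begin{equation}\label{eq:crossing}
        \text{a crossing from $z_0$ to $z_N$ costs at least } \max\{\lambda_n(z_0), \lambda_n(z_N)\}.
    \end{equation}
    Any $(n + 1)$-chain from $b$ to $a$ splits into successive crossings and a final piece which stays at distance less than $r_n/4$ from its starting point $a'$. Replace each crossing by a single $n$-step. By \eqref{eq:crossing}, the original chain costs at least $\Delta_n(b, a')$. Moreover $d(a', a) < r_n/4$, and $(a', a)$ is an $n$-step.

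    \emph{Step 3: test functions.} Fix $x \in X$ and $n \ge 0$. Define
    \begin{equation*}
        F_{n + 1}(a) := \min\{\lambda_n(x), \Delta_{n + 1}(x, a)\}, \qquad F_{m + 1}(a) := \inf_{b \in X}\bigl(F_m(b) + \Delta_{m + 1}(b, a)\bigr) \quad (m \ge n + 1).
    \end{equation*}
    These functions are non-negative and decrease to a limit $F = F^{x, n}$, with $F(x) = 0$ and $F \le \lambda_n(x)$. They satisfy $F_m(a) \le F_m(b) + \Delta_m(b, a)$. Step 2 therefore gives
    \begin{equation}\label{eq:descent}
        F_{m + 1}(a) \ge \inf\{F_m(a') : d(a', a) < r_m/4, \ (a', a) \text{ is an $m$-step}\} \ge F_m(a) - \lambda_m(a).
    \end{equation}
    Since $\pi_{m + 1} \le \pi_m/2$, it follows that
    \begin{equation}\label{eq:approx}
        0 \le F_m - F \le 2\pi_m \qquad (m \ge n + 1).
    \end{equation}
    Iterating the first inequality in \eqref{eq:descent} shows that $F(a)$ is at least the infimum of $F_{n + 1}$ over $B(a, r_{n + 1}/2)$. By \eqref{eq:crossing}, $F_{n + 1}(a') = \lambda_n(x)$ when $d(x, a') \ge r_n/4$. Hence
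    \begin{equation}\label{eq:plateau}
        F(a) = \lambda_n(x) \qquad \text{whenever } d(x, a) \ge r_n/2.
    \end{equation}

    We claim that, with $C_1 := 3C_0\eta^{-J}$,
    \begin{equation}\label{eq:osc}
        |F(a) - F(b)| \le C_1\pi_m(a) \qquad \text{whenever } m \ge 0 \text{ and } d(a, b) \le r_m.
    \end{equation}
    Suppose first that $j := m - J \ge n + 1$. Then $(a, b)$ and $(b, a)$ are $j$-steps, so $|F_j(a) - F_j(b)| \le \max\{\lambda_j(a), \lambda_j(b)\} \le \pi_j(a)$. By \eqref{eq:approx} and \eqref{eq:harnack}, $|F(a) - F(b)| \le 3C_0\pi_j(a) \le C_1\pi_m(a)$.

    Suppose instead that $m \le n + J$, and put $j := \min\{m, n\}$, so that $m - j \le J$. If $F(a) \ne F(b)$, then by \eqref{eq:plateau} one of $a, b$ lies within $r_n/2$ of $x$, whence $d(x, a) \le 2r_j$. Thus $|F(a) - F(b)| \le \lambda_n(x) \le \pi_j(x) \le C_0\pi_j(a) \le C_1\pi_m(a)$. This proves \eqref{eq:osc}.

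    \emph{Step 4: the metric.} Let $D(a, b) := \sup_{x, n}|F^{x, n}(a) - F^{x, n}(b)|$. This is a pseudo-metric, and \eqref{eq:osc} gives \eqref{eq:metric}. For $a \ne b$, let $n = n(a, b)$ be defined by $r_{n + 1} < d(a, b) \le r_n$. Applying \eqref{eq:plateau} to $F^{a, n + 1}$, we obtain
    \begin{equation*}
        C_0^{-1}\eta\,\pi_n(a) \le \lambda_{n + 1}(a) \le D(a, b) \le C_1\pi_n(a).
    \end{equation*}
    As $\eta^n \le \pi_n \le 2^{-n}$, we see that $D$ is a metric with the same topology as $d$.

    Finally, let $h(s) := 2^{-s}$ for $s \ge 0$ and $h(s) := \eta^s$ for $s \le 0$. This function is continuous and strictly decreasing. If $d(a, b) = t\,d(a, c)$, then $n(a, b) - n(a, c) > -1 - \log_K t$, and so
    \begin{equation*}
        \frac{D(a, b)}{D(a, c)} \le \frac{C_0C_1}{\eta}\,h\bigl(n(a, b) - n(a, c)\bigr) \le \frac{C_0C_1}{\eta}\,h(-1 - \log_K t).
    \end{equation*}
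    The right side is a homeomorphism of $[0, \infty)$ as a function of $t$, so the identity is quasisymmetric.
\end{proof}

\section{Constructing an admissible weight}\label{sec:weight}

Let $X \subset \BC$ be a non-empty compact set of diameter at most $1$, and let $\delta = \dist(\cdot, X)$. Fix $A \ge 1$ and $\eps \in (0, 1/4]$. We take the lag to be $J := \lceil 2A/\eps \rceil$, and we let $K$ be any integer such that
\begin{equation}\label{eq:K}
    K \ge 3000 \qquad \text{and} \qquad K^\eps \ge 100J\log K.
\end{equation}
For $n \ge 1$, set $Y_n := \{z \in \BC : \delta(z) \le r_{n + J}\}$.

\begin{definition}\label{def:exposed}
    A point $x \in X$ is \emph{exposed at level $n$} if there is a path in $B(x, r_{n - 1}/50) \setminus Y_n$ which meets $B(x, r_n)$ and contains a point $w$ with $\delta(w) \ge K^{-\eps}r_{n - 1}$.
\end{definition}

The lag is what makes the following lemma true.

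\begin{lemma}\label{lem:exposed}
    Let $x \in X_A$. For infinitely many $n$, there are at most $\eps n$ levels $j \in \{1, \ldots, n\}$ at which $x$ is not exposed.
\end{lemma}

\begin{proof}
    Let $z_0$ be as in the definition of $X_A$, and choose $j_0$ with $r_{j_0} < |z_0 - x|$. For infinitely many $n$ there is a path $\gamma$ from $z_0$ to $B(x, r_n)$ of quasihyperbolic length at most $A(n + 1)\log K$.

    For $j_0 < j \le n$, let $t_j$ be the first time at which $\gamma$ meets $B(x, r_j)$. Let $s_j$ be the last time before $t_j$ at which $\gamma$ is at distance $r_{j - 1}/50$ from $x$. Then $s_j < t_j < s_{j + 1}$, and $\gamma_j := \gamma|_{[s_j, t_j]}$ lies in $B(x, r_{j - 1}/50)$. If $x$ is not exposed at level $j$, then one of the following holds.
    \begin{itemize}
        \item We have $\delta < K^{-\eps}r_{j - 1}$ everywhere on $\gamma_j$. The Euclidean length of $\gamma_j$ is at least $r_{j - 1}/100$, so its quasihyperbolic length is at least $K^\eps/100 \ge J\log K$.
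        \item The path $\gamma_j$ contains a point with $\delta \ge K^{-\eps}r_{j - 1}$ and a point with $\delta \le r_{j + J}$. Since $\log\delta$ is $1$-Lipschitz with respect to quasihyperbolic length, $\gamma_j$ has quasihyperbolic length at least $(J + 1 - \eps)\log K \ge J\log K$.
    \end{itemize}
    The paths $\gamma_j$ occupy disjoint time intervals. So the number of levels $j \le n$ at which $x$ is not exposed is at most $j_0 + A(n + 1)/J \le j_0 + \eps(n + 1)/2$, and this is at most $\eps n$ for large $n$.
\end{proof}

Fix $n \ge 1$ and write $u := r_{n - 1}/100$, so that $u \ge 30r_n$. For each $z \in u\BZ^2$, consider the open annulus
\begin{equation*}
    U_z := \{w \in \BC : 2u < |w - z| < 20u\},
\end{equation*}
and the family $\mathcal S_z$ of circles centered at $z$ with radii $8u + 30ir_n$, where $i$ is an integer with $0 \le i \le K/750$. These radii lie in $[8u, 12u]$, and $K/750 \le \#\mathcal S_z \le K$.

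The next lemma replaces each circle by a cut which passes near very few exposed points.

\begin{lemma}\label{lem:cut}
    For each $z \in u\BZ^2$ and $S \in \mathcal S_z$, there are a compact set $Z_S$ contained in the closed $10r_n$-neighborhood of $S$, and a set $P_S \subset S$ of at most $5K^{2\eps}$ points, with the following properties.
    \begin{enumerate}
        \item[(i)] Every path in $Y_n$ which joins the two components of $\BC \setminus U_z$ meets $Z_S$.
        \item[(ii)] If $x \in X$ is exposed at level $n$ and $\dist(x, Z_S) \le 4r_n$, then $x$ lies within $14r_n$ of a point of $P_S$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Call a connected component of the open set $U_z \setminus Y_n$ a \emph{hub} if it contains an open disk of radius $K^{-\eps}r_{n - 1}/2 = 50uK^{-\eps}$. Comparing areas shows that there are at most $K^{2\eps}$ hubs. Choose a base point in each hub, and choose at least three points on $S$ which divide it into arcs of length at most $r_n$.

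    Let $G$ be the following finite graph, in which each edge comes with a path in $U_z$. Its vertices are the hubs and the chosen points of $S$.
    \begin{itemize}
        \item Two consecutive points of $S$ are joined by an edge, whose path is the arc between them.
        \item A point $c$ of $S$ and a hub $W$ are joined by an edge if $\dist(c, W) < 10r_n$. Its path is a segment of length less than $10r_n$ from $c$ to a point of $W$, followed by a path in $W$ to the base point of $W$. We call this segment a \emph{connector}.
    \end{itemize}
    Each closed walk in $G$ determines a closed curve in $U_z$, and so has a winding number about $z$. The walk once around $S$ has winding number $\pm1$. Among all closed walks with non-zero winding number, let $\Gamma$ be one with the least number $N$ of edges. It visits no vertex twice, for otherwise it would split into two shorter closed walks whose winding numbers add up to that of $\Gamma$.

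    We claim that each hub $W$ is adjacent in $G$ to at most five vertices of $\Gamma$. Suppose it is adjacent to six. Taking every second one in the cyclic order of $\Gamma$, we get three neighbors of $W$ which divide $\Gamma$ into three walks, each with at least $2$ edges and hence at most $N - 4$ edges. Close up each of these walks by the two edges which join its ends to $W$. This gives three closed walks with at most $N - 2$ edges each. Each added edge is traversed once in each direction, so the three winding numbers add up to that of $\Gamma$. One of them is therefore non-zero, which contradicts the choice of $\Gamma$.

    Let $Z_S$ be the union of the arcs and connectors used by $\Gamma$. Let $P_S$ be the set of vertices of $\Gamma$ on $S$ which are adjacent in $G$ to some hub. By the claim, $\#P_S \le 5K^{2\eps}$.

    The curve of $\Gamma$ has non-zero winding number about the bounded component of $\BC \setminus U_z$, and winding number zero about the unbounded one. So a path as in (i) meets this curve. The part of the curve outside $Z_S$ lies in hubs, which are disjoint from $Y_n$. This proves (i).

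    Let $x$ be as in (ii). If $x$ is within $4r_n$ of a connector used by $\Gamma$, then it is within $14r_n$ of the endpoint of that connector on $S$, and this endpoint belongs to $P_S$. Otherwise $x$ is within $4r_n$ of an arc used by $\Gamma$, and hence within $5r_n$ of a vertex $c \in S$ of $\Gamma$. In particular $7u \le |x - z| \le 13u$.

    Take a path and a point $w$ as in Definition~\ref{def:exposed}. The path lies in $B(x, 2u)$. By \eqref{eq:K} we have $r_{n + J} \le 50uK^{-\eps} \le u$, so the open disk of radius $50uK^{-\eps}$ about $w$ misses $Y_n$ and lies in $B(x, 3u) \subset U_z$. Thus the path is contained in a hub $W$. Since the path meets $B(x, r_n)$, we have $\dist(c, W) \le 6r_n$. Therefore $c \in P_S$, which proves (ii).
\end{proof}

\begin{definition}\label{def:weight}
    For $y \in X$, let $\sigma_n(y) := 750/K$ if $\dist(y, Z_S) \le r_n$ for some $z \in u\BZ^2$ and $S \in \mathcal S_z$, and let $\sigma_n(y) := 0$ otherwise. We say that $x \in X$ is \emph{marked at level $n$} if $\sigma_n^*(x) \ne 0$.
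\end{definition}

\begin{lemma}\label{lem:admissibility}
    The sequence $(\sigma_n)$ is an admissible weight with lag $J$.
\end{lemma}

\begin{proof}
    We have $\sigma_n \le 1/4$ by \eqref{eq:K}. Let $z_0, \ldots, z_N$ be an $n$-chain with $|z_0 - z_N| \ge r_{n - 1}/4 = 25u$, and choose $z \in u\BZ^2$ with $|z - z_0| \le u$. Join the consecutive points of the sequence witnessing the step $(z_{i - 1}, z_i)$ by segments. This gives a path from $z_{i - 1}$ to $z_i$ in $Y_n \cap B(z_i, r_n)$. The concatenation of these paths joins the two components of $\BC \setminus U_z$.

    By Lemma~\ref{lem:cut}(i), for each $S \in \mathcal S_z$ there is $i \ge 1$ with $\dist(z_i, Z_S) \le r_n$. Such a point $z_i$ is within $11r_n$ of $S$, while distinct circles of $\mathcal S_z$ are at least $30r_n$ apart. Distinct circles therefore give distinct indices, and
    \begin{equation*}
        \sum_{i = 1}^N \sigma_n(z_i) \ge \frac{750}{K}\,\#\mathcal S_z \ge 1. \qedhere
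    \end{equation*}
\end{proof}

\begin{lemma}\label{lem:count}
    There is a universal constant $C_*$ with the following property. Each square of level $n - 1$ has at most $C_*K^{1 + 2\eps}$ children containing a point of $X$ which is both marked and exposed at level $n$.
\end{lemma}

\begin{proof}
    Let $Q$ be a square of level $n - 1$, and let $x \in Q$ be such a point. Since $x$ is marked, $\dist(x, Z_S) \le 4r_n$ for some $z$ and $S \in \mathcal S_z$. By Lemma~\ref{lem:cut}(ii), $x$ is within $14r_n$ of $P_S$. The center $z \in u\BZ^2$ is then within $13u$ of $Q$, and $Q$ has side $100u$, so the number of possible centers is bounded by a universal constant. Each center has at most $K$ circles, each set $P_S$ has at most $5K^{2\eps}$ points, and each disk of radius $14r_n$ meets at most $30^2$ squares of level $n$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

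\begin{proof}[Proof of Theorem~\ref{thm:general}]
    A similarity maps $A$-accessible points to $(A + 1)$-accessible points, so we may assume that $\diam X \le 1$. Fix $p \in (1, 2]$ and put $\eps := (p - 1)/4$. Let $K$ satisfy \eqref{eq:K}, and let $(\sigma_n)$ be the weight of Section~\ref{sec:weight}. Let $D$ be the metric given by Lemma~\ref{lem:admissibility} and Proposition~\ref{prop:metric} with $\eta := K^{-3}$. We bound the $D$-dimensions of $X_A$ and of $X \setminus X_A$ separately.

    Say that $x \in X$ has \emph{type} $0$ at level $j$ if it is not marked at that level, type $1$ if it is marked and exposed, and type $2$ if it is marked and not exposed. For $\mathbf t = (t_1, \ldots, t_n) \in \{0, 1, 2\}^n$, let $X(\mathbf t)$ be the set of points which have type $t_j$ at level $j$ for each $j \le n$. Set
    \begin{equation*}
        N_0 = N_2 := K^2, \qquad N_1 := C_*K^{1 + 2\eps}, \qquad s_0 := K^{-3}, \qquad s_1 = s_2 := 751/K.
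    \end{equation*}
    The set $X$ meets at most four squares of level $0$. By Lemma~\ref{lem:count}, each square of level $j - 1$ has at most $N_{t_j}$ children which meet $X(\mathbf t)$. Hence $X(\mathbf t)$ meets at most $4\prod_{j \le n} N_{t_j}$ squares of level $n$. Each such square $Q$ has diameter at most $r_{n - 1}$, so \eqref{eq:metric} gives
    \begin{equation*}
        \diam_D\bigl(Q \cap X(\mathbf t)\bigr) \le C\prod_{j = 1}^{n - 1} s_{t_j} \le C'\prod_{j = 1}^n s_{t_j},
    \end{equation*}
    where $C' := CK^3$ does not depend on $n$, $\mathbf t$ or $Q$.

    For a universal constant $C_2$, we have
    \begin{equation*}
        N_0s_0^p \le K^{1 - p}, \qquad N_1s_1^p \le C_2K^{1 + 2\eps - p}, \qquad N_2s_2^p \le C_2K^{2 - p}.
    \end{equation*}
    Let $T_n$ be the set of $\mathbf t \in \{0, 1, 2\}^n$ with at most $\eps n$ entries equal to $2$. Summing over $\mathbf t \in T_n$ and over the squares $Q$ of level $n$, we obtain
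    \begin{equation}\label{eq:sum}
        \sum_{\mathbf t \in T_n}\sum_Q \diam_D\bigl(Q \cap X(\mathbf t)\bigr)^p \le 4(C')^p(3C_2)^nK^{(1 + 3\eps - p)n} = 4(C')^p\bigl(3C_2K^{-\eps}\bigr)^n.
    \end{equation}
    Take $K$ so large that $3C_2K^{-\eps} \le 1/2$. Then the right side of \eqref{eq:sum} is summable in $n$. By Lemma~\ref{lem:exposed}, every point of $X_A$ lies in $\bigcup_{\mathbf t \in T_n} X(\mathbf t)$ for infinitely many $n$. So for each $n_0$, the sets in \eqref{eq:sum} with $n \ge n_0$ cover $X_A$. Letting $n_0 \to \infty$ shows that $X_A$ has zero $p$-dimensional Hausdorff measure with respect to $D$.

    Next, \eqref{eq:metric} shows that $D(x, y) \le C(751/K)^n$ whenever $|x - y| \le r_n$. Hence
    \begin{equation*}
        D(x, y) \le CK|x - y|^\theta \quad \text{for all } x, y \in X, \qquad \text{where } \theta := 1 - \frac{\log 751}{\log K}.
    \end{equation*}
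    The $D$-dimension of $X \setminus X_A$ is therefore at most $\theta^{-1}\dimH(X \setminus X_A)$. Since $D$ is quasisymmetrically equivalent to the Euclidean metric,
    \begin{equation*}
        \dimC X \le \max\{p, \theta^{-1}\dimH(X \setminus X_A)\}.
    \end{equation*}
    Let $K \to \infty$, and then let $p \downarrow 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $X = \partial\Omega$. By Lemma~\ref{lem:holder} we have $X = X_{A + 1}$, so Theorem~\ref{thm:general} gives $\dimC X \le 1$. A non-degenerate continuum has Hausdorff dimension at least $1$ in every metric which induces its topology, and the boundary of a bounded simply connected domain is such a continuum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:julia}]
    The Julia set of a polynomial is the boundary of its basin of infinity, and it has more than one point. Graczyk and Smirnov \cite{GS98} proved that the Fatou components of a Collet--Eckmann rational map are H\"older domains. The first assertion thus follows from Theorem~\ref{thm:main}.

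    The Julia set of $z^2 + c$ is connected for all $c$ in the Mandelbrot set, which contains $[-2, 1/4]$. Avila and Moreira \cite{AM05} proved that for Lebesgue almost every $c \in [-2, 1/4]$ the map is either hyperbolic or Collet--Eckmann, and hyperbolic maps satisfy our definition of the latter condition vacuously. Graczyk and \'Swi\k{a}tek \cite{GSw00} and Smirnov \cite{Smi00} proved that the map is Collet--Eckmann for almost every $c$ in the boundary of the Mandelbrot set with respect to harmonic measure.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

Let $1/3 \ge c_1 \ge c_2 \ge \cdots$ be positive numbers tending to $0$. Start from $E_0 = [0, 1]$, and obtain $E_n$ by removing from each interval of $E_{n - 1}$ its open middle part of relative length $c_n$. Let $E := \bigcap_n E_n$. The intervals of $E_n$ have a common length $\ell_n \in [\ell_{n - 1}/3, \ell_{n - 1}/2]$, and the gaps created at stage $n$ have length $g_n := c_n\ell_{n - 1}$. We call the components of $E_n \times E_n$ the \emph{squares of generation $n$}.

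The next lemma is an instance of the minimality results of Hakobyan \cite{Hak10} for products of Cantor sets. We give a direct proof.

\begin{lemma}\label{lem:product}
    We have $\dimC(E \times E) = 2$.
\end{lemma}

\begin{proof}
    Let $f$ be a quasisymmetric map on $F := E \times E$ with distortion function $\psi$. Fix $s \in (1, 2)$, and let $s' := s/(s - 1) > 2$. Choose $\beta > 1$ with $4(\beta/2)^{s'} < 1$.

    For an interval $I$ of $E_n$ and $y \in E$, put $d(I, y) := \diam f((E \cap I) \times \{y\})$. Let $I', I''$ be the two intervals of $E_{n + 1}$ in $I$. On the line at height $y$, the endpoints of the gap between them have images at distance at most $\psi(2c_{n + 1})d(I, y)$. So there is $n_0$ such that
    \begin{equation}\label{eq:split}
        d(I, y) \le \beta\bigl(d(I', y) + d(I'', y)\bigr) \qquad \text{for all } n \ge n_0 \text{ and } y \in E.
    \end{equation}
    Fix an interval $I_0$ of $E_{n_0}$. By compactness, $b := \inf_{y \in E} d(I_0, y) > 0$.

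    Let $\mathcal Q$ be a finite cover of $F$ by squares $Q$ of generations $n(Q) \ge n_0$. Iterating \eqref{eq:split} gives, for every $y \in E$,
    \begin{equation*}
        b \le \sum_{Q \in \mathcal Q,\ Q \cap (E \times \{y\}) \ne \emptyset} \beta^{n(Q)}\diam f(Q \cap F).
    \end{equation*}
    Integrate in $y$ against the measure which gives mass $2^{-n}$ to each interval of $E_n$, and apply H\"older's inequality. There are $4^n$ squares of generation $n$, so
    \begin{equation*}
        b \le \sum_{Q \in \mathcal Q}(\beta/2)^{n(Q)}\diam f(Q \cap F) \le \Bigl(\sum_{Q \in \mathcal Q}\diam f(Q \cap F)^s\Bigr)^{1/s}\Bigl(\sum_{n \ge 0}4^n(\beta/2)^{ns'}\Bigr)^{1/s'}.
    \end{equation*}
    Hence $\sum_{Q \in \mathcal Q}\diam f(Q \cap F)^s$ is bounded below by a positive constant independent of $\mathcal Q$.    Now take a finite cover of $f(F)$ by sufficiently small non-empty open sets $f(V)$. Each $V$ satisfies $\ell_n \le \diam V < 3\ell_n$ for some $n \ge n_0$, and so meets at most $25$ squares $Q$ of generation $n$. Quasisymmetry gives $\diam f(Q \cap F) \le 2\psi(5)\diam f(V)$ for each of them. So $\sum_V \diam f(V)^s$ is bounded below as well, and $\dimH f(F) \ge s$. Letting $s \uparrow 2$ proves the lower bound, and the upper bound is trivial.
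\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
    A square $Q$ of generation $n - 1$ is the union of four squares of generation $n$ and a cross formed by a horizontal and a vertical bar of width $g_n$. The cross meets $\partial Q$ in four segments, which we call the \emph{doors} of $Q$. We leave one door open and shut the other three. For the unit square, the open door is the left one. For any other square, it is the one which faces the vertical bar of its parent. Let $X$ be the union of $E \times E$ and all the shut doors, and let $\Omega := \BC \setminus X$.

    The three shut doors of $Q$ link its four children through their corners. By induction, the union of the squares of generation $n$ and the shut doors of earlier generations is compact and connected. These unions decrease to $X$, so $X$ is compact and connected. It is nowhere dense, because the interiors of the crosses miss it. Thus $\partial\Omega = X$, and Lemma~\ref{lem:product} gives $\dimC \partial\Omega = 2$.

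    It remains to join each point of $\Omega$ to the center $z_0$ of the unit square by a short path, which will also show that $\Omega$ is connected. Let $Q$ have generation $n - 1$. Define its \emph{core} to be the union of the two center lines of its cross, each shortened by $g_n/2$ at both ends. On the core $\delta \ge g_n/2$, so its total quasihyperbolic length is at most $4/c_n$. If $n \ge 2$, the horizontal segment through the middle of the open door joins the core of $Q$ to that of its parent. This segment has length at most $\ell_{n - 1}$, and $\delta \ge g_n/2$ on it. So every point of the core of $Q$ is within quasihyperbolic distance $\sum_{j \le n}6/c_j \le 6n/c_n$ of $z_0$.

    A point $z \in \Omega \cap [0, 1]^2$ lies in a bar of some square $Q$, say of generation $n - 1$. The corners of $Q$ belong to $X$, so $\delta(z) \le \ell_{n - 1} \le 2^{1 - n}$. Join $z$ by a segment, of length at most $g_n$, to the nearest point of the core on the center line of that bar. By convexity of the bar, at distance $t$ from $z$ along this segment we have
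    \begin{equation*}
        \delta \ge \max\{t/2, \delta(z) - t\} \ge (\delta(z) + t)/5.
    \end{equation*}
    It follows that
    \begin{equation*}
        k_\Omega(z_0, z) \le \frac{6n}{c_n} + 5\log\frac2{\delta(z)}, \qquad \text{with } n \le 1 + \log_2\frac1{\delta(z)}.
    \end{equation*}
    A point $z$ outside the unit square with $\delta(z) \le 1$ can be joined to $z_0$ by moving directly away from the square, then around it, and then through its open door. This path has quasihyperbolic length $O(\log(2/\delta(z)))$.

    Since $\omega(t) \to \infty$, we may choose $c_n \to 0$ so slowly that $c_{\lfloor 1 + \log_2(1/t)\rfloor}\,\omega(t) \to \infty$ as $t \to 0$. Then $k_\Omega(z_0, z) \le \omega(\delta(z))\log(1/\delta(z))$ when $\delta(z)$ is small enough. For the remaining points with $\delta(z) \le 1$, the distance $k_\Omega(z_0, z)$ is bounded by a constant $B$.
\end{proof}

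\end{document}
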